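\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}

\title[Non-density of test functions]{A short proof that test functions need not be dense in Sobolev spaces on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G. Veronelli showed that in every dimension $n\geq 2$ there is a complete Riemannian manifold on which $C^\infty_c$ is not dense in $W^{k,p}$ for any $k\geq 2$ and $p\geq 2$. We give a proof in which the metric is written in closed form and the obstruction comes from one integration by parts on the real line. The same argument covers all $p\in[1,\infty)$. It also shows that the Ricci lower bound known to imply density in $W^{2,p}$ for $p\leq 2$ is essentially optimal.
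\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth complete Riemannian manifold $(M,g)$ of dimension $n$, with empty boundary and Riemannian measure $\mu$. For an integer $k\geq 0$ and an exponent $p\in[1,\infty)$, we compare two Sobolev spaces which agree when $M$ is Euclidean space.

\begin{definition}
A function $u$ belongs to $W^{k,p}(M)$ if $u$ and its distributional covariant derivatives $\nabla u,\dots,\nabla^k u$ are in $L^p$. Its norm is
\[
\|u\|_{W^{k,p}}:=\sum_{i=0}^k\|\nabla^i u\|_{L^p}.
\]
We write $W^{k,p}_0(M)$ for the closure of $C^\infty_c(M)$ in $W^{k,p}(M)$.
\end{definition}

The following question is discussed by E. Hebey in \cite[pp.~48--49]{Hebey}.

\begin{problem}\label{Pb}
Does completeness alone force $W^{k,p}_0(M)=W^{k,p}(M)$?
\end{problem}

It does for $k=1$, by a result of T. Aubin \cite{Aubin}. For $k\geq2$ there are positive answers under various curvature assumptions; see \cite{GP,IRV,HMRV} and the survey \cite{Pigola}. We recall one of them, due to S. Honda, L. Mari, M. Rimoldi and G. Veronelli, for later comparison. Here and below, $r$ is the distance from a fixed point $o\in M$.

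\begin{theorem}[Theorem 1.3 in \cite{HMRV}]\label{th_HMRV}
Let $\lambda$ be a positive function which for large $t$ equals $t\prod_{i=1}^K\ln^{[i]}t$, where $K\geq1$ and $\ln^{[i]}$ is the logarithm iterated $i$ times. If $(M,g)$ is complete and $\mathrm{Ric}\geq -C\lambda(r)^2$ for some constant $C$, then $W^{2,p}_0(M)=W^{2,p}(M)$ for every $p\in[1,2]$.
\end{theorem}

In general the answer to Problem \ref{Pb} is negative. For $p\geq 2$, the next statement is the main theorem of Veronelli's paper \cite{V}.

\begin{theorem}\label{th_main}
In every dimension $n\geq2$ there is a complete Riemannian manifold $(M,g)$ such that
\[
W^{k,p}_0(M)\neq W^{k,p}(M)\qquad\text{for all integers $k\geq 2$ and all $p\in[1,\infty)$.}
\]
\end{theorem}

We know of two earlier constructions, and neither treats $p<2$. The one in \cite{V} is a warped cylinder of finite volume with a rapidly oscillating warping function $j(t)$. An expansion of the full Hessian, followed by symmetrization, gives a weighted $L^2$ inequality for the radial derivative. The reciprocal of the weight must then be made integrable, although it is large at the critical points of $j$. This is achieved by starting from a sawtooth profile, smoothing its corners on very short intervals, and summing the errors. The second construction, \cite[Theorem 1.9]{HMRV}, gives for each $p>2$ an example with sectional curvature at least $-1$. It relies on approximating an Alexandrov space with a dense set of singular points.

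Our framework comes from \cite{V}: a cylinder of finite volume with an oscillating warping function, a function equal to $0$ on one end and to $1$ on the other, and averaging over cross-sections. Oscillating warped metrics had been used before, against Calder\'on--Zygmund inequalities, in \cite{GP,Li}. As in \cite{HMRV}, we reach higher dimensions by multiplying a surface by a closed manifold.

What changes is the treatment of the critical points of $j$. On the surface $dt^2+j(t)^2dx^2$, the Hessian of a function $v(t)$ has eigenvalues $(j'/j)v'$ and $v''$. The final estimate in \cite{V} discards the second one. We keep it, and it supplies the control which the first one loses where $j'$ vanishes. The profile can then be a plain sine wave, and our surface is
\[
\R\times(\R/\mathbb Z),\qquad dt^2+\left(\frac{2+\sin(\sinh t)}{\cosh t}\right)^2dx^2 .
\]
The two eigenvalues are combined through the identity $1=2\cos^2\theta-\cos2\theta$ and the usual integration by parts for oscillatory integrals. There is no smoothing, no series to sum and no reciprocal weight to estimate.

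Section \ref{sec_proof} contains the whole proof of Theorem \ref{th_main} and uses none of the results quoted above. Section \ref{sec_curv} is a supplement, in which the same proof is used to test the sharpness of Theorem \ref{th_HMRV}.

\section{Proof of Theorem \ref{th_main}}\label{sec_proof}

Set $h(t):=1/\cosh t$ and $\theta(t):=\sinh t$. All we need about these smooth functions is that
\begin{equation}\label{h}
0<h\in L^1(\R),\qquad |h'|\leq h,\qquad h\theta'=1.
\end{equation}
Let $j:=(2+\sin\theta)h$. Then $j'=\cos\theta+(h'/h)j$, and so
\begin{equation}\label{j}
h\leq j\leq 3h,\qquad |\cos\theta|\leq j+|j'|.
\end{equation}
Let $\T^{n-1}=(\R/\mathbb Z)^{n-1}$, with coordinates $x$ and $y=(y_1,\dots,y_{n-2})$, the latter being absent if $n=2$. Define
\[
M:=\R\times\T^{n-1},\qquad g:=dt^2+j(t)^2dx^2+|dy|^2 .
\]
This metric is complete, because the function $t$ is proper and $1$-Lipschitz. It has finite volume, because $d\mu=j\,dt\,dx\,dy$ and $j\leq3h$.

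Fix a smooth function $f=f(t)$ equal to $0$ for $t\leq-1$ and to $1$ for $t\geq1$. It is bounded and $\nabla f$ has compact support, so $f\in W^{k,p}(M)$ for all $k$ and $p$. Given any $\eta\in C^\infty_c(M)$, put
\[
u:=f-\eta,\qquad w(t):=\int_{\T^{n-1}}\p_tu\,dx\,dy .
\]
Since $u=0$ near $t=-\infty$ and $u=1$ near $t=+\infty$, we have $w\in C^\infty_c(\R)$ and $\int_\R w\,dt=1$. We shall deduce a lower bound for $\|u\|_{W^{k,p}}$ which does not depend on $\eta$.

The Levi-Civita connection satisfies $\nabla_{\p_t}\p_t=0$ and $\nabla_{\p_x}\p_x=-jj'\p_t$. Thus, on the unit vectors $\p_t$ and $e:=j^{-1}\p_x$,
\[
\nabla^2u(\p_t,\p_t)=\p_t^2u,\qquad \nabla^2u(e,e)=\frac{\p_x^2u}{j^2}+\frac{j'}{j}\,\p_tu .
\]
By periodicity, $\p_x^2u$ has zero integral over $\T^{n-1}$. Hence the integrals of $\p_tu$, $\nabla^2u(\p_t,\p_t)$ and $\nabla^2u(e,e)$ over $\T^{n-1}$ against $j\,dx\,dy$ are $jw$, $jw'$ and $j'w$, respectively. Taking absolute values and integrating in $t$ gives
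\begin{equation}\label{three}
\int_\R j|w|\,dt\leq\|\nabla u\|_{L^1},\qquad
\int_\R j|w'|\,dt\leq\|\nabla^2u\|_{L^1},\qquad
\int_\R |j'w|\,dt\leq\|\nabla^2u\|_{L^1}.
\end{equation}

Next, since $h\theta'=1$,
\[
1=2\cos^2\theta-\cos2\theta=2\cos^2\theta-h\,(\sin\theta\cos\theta)'.
\]
Multiply this identity by $w$ and integrate by parts. Using \eqref{h}, \eqref{j} and \eqref{three}, we obtain
\begin{align*}
1=\int_\R w\,dt
&=\int_\R\Big(2w\cos^2\theta+(hw)'\sin\theta\cos\theta\Big)\,dt\\
&\leq\int_\R\Big(2(j+|j'|)|w|+j|w|+j|w'|\Big)\,dt\\
&\leq 3\|\nabla u\|_{L^1}+3\|\nabla^2u\|_{L^1}.
\end{align*}
By H\"older's inequality, for all $k\geq2$ and $p\in[1,\infty)$,
\[
1\leq 3\,\mu(M)^{1-1/p}\,\|f-\eta\|_{W^{k,p}} .
\]
As $\eta\in C^\infty_c(M)$ was arbitrary, $f\notin W^{k,p}_0(M)$. \qed

\begin{remark}
On a complete manifold and for $1<p<\infty$, the Calder\'on--Zygmund inequality
\[
\|\nabla^2\eta\|_{L^p}\leq C\big(\|\Delta\eta\|_{L^p}+\|\eta\|_{L^p}\big),\qquad \eta\in C^\infty_c(M),
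\]
implies $W^{2,p}_0(M)=W^{2,p}(M)$. This observation is due to S. Pigola; see \cite{V} and \cite[Proposition 4.7]{Pigola}. On the manifold above, the inequality therefore fails for every such $p$.
\end{remark}

\section{An example with almost quadratic curvature growth}\label{sec_curv}

In \cite[Remark 1.5]{HMRV} the authors note that the curvature of the example of \cite{V} goes down like $-r^4$, and they ask for a counterexample in which the hypothesis of Theorem \ref{th_HMRV} only just fails. Since Section \ref{sec_proof} uses no property of $h$ and $\theta$ beyond \eqref{h}, it suffices to choose them differently.

\begin{proposition}\label{prop}
Let $\Lambda:[0,\infty)\to[1,\infty)$ be non-decreasing, with $\int_0^\infty dt/\Lambda(t)<\infty$. Then the manifold in Theorem \ref{th_main} can be chosen so that its sectional curvature satisfies $|\mathrm{Sec}|\leq C\Lambda(r)^2$ for some constant $C$.
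\end{proposition}

For any $\varepsilon>0$ one may take $\Lambda(t)=\lambda(t)(\ln^{[K]}t)^\varepsilon$ for large $t$. So Theorem \ref{th_HMRV} becomes false, for every $p\in[1,2]$, if the last logarithm in $\lambda$ is raised to a power greater than $1$.

\begin{proof}
Set
\[
h(t):=\int_\R\frac{ds}{\Lambda(|s|)\cosh(t-s)},\qquad \theta(t):=\int_0^t\frac{ds}{h(s)} .
\]
The function $h$ is smooth, positive, even and integrable. It inherits the bounds $|h'|\leq h$ and $|h''|\leq h$ from the kernel $1/\cosh$. In particular \eqref{h} holds, and the proof in Section \ref{sec_proof} applies unchanged.

For $t\geq1$, restricting the integral to $s\in[t-1,t]$ gives $1/h(t)\leq\cosh(1)\Lambda(t)$. By evenness and continuity, $1/h(t)\leq C_0\Lambda(|t|)$ on all of $\R$ for some constant $C_0$. Now $M$ is the product of a flat torus and a surface of Gaussian curvature $-j''/j$, where
\[
j''=-\frac{\sin\theta}{h}+\frac{h'}{h}\cos\theta+\frac{h''}{h}\,j .
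\]
Since $j\geq h$, it follows that
\[
|\mathrm{Sec}|\leq \frac{|j''|}{j}\leq \frac1{h^2}+\frac1h+1\leq C\Lambda(|t|)^2 .
\]
Choosing $o$ in $\{t=0\}$, we have $|t|\leq r$, which completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Aubin}
T. Aubin, \emph{Espaces de Sobolev sur les vari\'et\'es riemanniennes}, Bull. Sci. Math. (2) \textbf{100} (1976), 149--173.

\bibitem{GP}
B. G\"uneysu and S. Pigola, \emph{The Calder\'on--Zygmund inequality and Sobolev spaces on noncompact Riemannian manifolds}, Adv. Math. \textbf{281} (2015), 353--393.

\bibitem{Hebey}
E. Hebey, \emph{Nonlinear analysis on manifolds: Sobolev spaces and inequalities}, Courant Lecture Notes in Mathematics, vol.~5, 1999.

\bibitem{HMRV}
S. Honda, L. Mari, M. Rimoldi and G. Veronelli, \emph{Density and non-density of $C^\infty_c\hookrightarrow W^{k,p}$ on complete manifolds with curvature bounds}, Nonlinear Anal. \textbf{211} (2021), 112429; arXiv:2011.14630.

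\bibitem{IRV}
D. Impera, M. Rimoldi and G. Veronelli, \emph{Higher order distance-like functions and Sobolev spaces}, Adv. Math. \textbf{396} (2022), 108166.

\bibitem{Li}
S. Li, \emph{Counterexamples to the $L^p$-Calder\'on--Zygmund estimate on open manifolds}, arXiv:1902.10913.

\bibitem{Pigola}
S. Pigola, \emph{Global Calder\'on--Zygmund inequalities on complete Riemannian manifolds}, S\'emin. Th\'eor. Spectr. G\'eom. \textbf{36} (2019--2021), 127--189; arXiv:2011.03220.

\bibitem{V}
G. Veronelli, \emph{Sobolev functions without compactly supported approximations}, Anal. PDE \textbf{15} (2022), no.~8; arXiv:2004.10682.

\end{thebibliography}

\end{document}
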